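# The Duflo–Serganova quotient and the Tannaka groups of $Gl(m|n)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $X=k^{m|n}$ be the standard representation of the supergroup $G=Gl(m|n)$, where $m\ge n\ge1$. Put $G_0=Gl(m)\times Gl(n)$ and $H=Gl(m-n)$. Let $\mathcal T$ be the tensor category of finite dimensional algebraic representations of $G$ on which $(E_m,-E_n)$ acts as the parity automorphism, and let $\mathcal K$ be its stable category. The cohomology ring $R=Ext^\bullet_{\mathcal T}(\mathbf 1,\mathbf 1)$ is a polynomial ring $k[c_1,\dots,c_n]$ with $\deg c_i=2i$.

Weissauer [W] inverts all nonzero homogeneous elements of $R$. By his main theorem, the resulting quotient $\mathcal B$ of $\mathcal K$ is the category of super representations of $H$ over a function field. A maximal atypical simple object $L(\lambda)$ becomes a sum of $m(\lambda)$ copies of an irreducible representation $\rho$ that depends only on its block.

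Later work replaced the localization by the Duflo–Serganova functor $DS$, see [Se], [HW1], [GHSS]. Heidersdorf and Weissauer [HW2], [HW3] then determined the Tannaka group that acts on the multiplicity spaces, up to an ambiguity of 2-torsion. Its full description is Conjecture 1.4 of [HW2], which to our knowledge has remained open.

We show that the theorem of [W] has an integral form, in which no element of $R$ is inverted. Already the quotient of $\mathcal K$ by the kernel of $DS$ is equivalent to the category of perfect $H$-equivariant differential graded $R$-modules. Under this equivalence $L(\lambda)$ becomes $\rho\otimes A(\lambda)$, where $A(\lambda)$ is a free $R$-module of rank $m(\lambda)$.

The opposite Duflo–Serganova functor defines a second lattice $A'(\lambda)$ in $A(\lambda)[c_n^{-1}]$. The two lattices together determine all extensions between maximal atypical simple objects of a block:
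$$Ext^\bullet_{\mathcal T}(L(\lambda),L(\mu))\ =\ Hom_R(A(\lambda),A(\mu))\ \cap\ Hom_R(A'(\lambda),A'(\mu)).$$
This $R$-module is free of rank $m(\lambda)m(\mu)$. More generally, in a block of atypicality $r$ the corresponding module is free of this rank over $k[c_1,\dots,c_r]$. These statements form the main theorem of section 5.

In section 10 we deduce that, for all $m\geq n$, the identity component of the Tannaka group of a maximal atypical simple object acts irreducibly. This excludes the exceptional cases left in [HW2] and **proves the conjecture of Heidersdorf and Weissauer**. The classification in [HW2] is used only in this last step.

The induction over moves of weight diagrams is taken from [W]. The functor $\Phi$ of section 4 is an instance of Cartan's model for equivariant cohomology. The use of freeness to reduce a problem to codimension one is familiar from that subject, see [GKM].

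## 2. Weights

We use the diagrams of Brundan and Stroppel in the conventions of [W, §2]. A highest weight $\lambda$ defines the sets $\{\lambda_i-i+1\}_{i\le m}$ and $\{j-m-\lambda_{m+j}\}_{j\le n}$. An integer is labeled $\vee$ if it lies in both sets, $\times$ if it lies only in the first, $\circ$ if it lies only in the second, and $\wedge$ otherwise. The labels $\times$ and $\circ$ determine the block $\Lambda$. The number $r$ of labels $\vee$ is its atypicality, and *maximal atypical* means $r=n$.

*Positions.* Number the integers labeled $\vee$ or $\wedge$ consecutively by $\mathbb Z$, and call these numbers positions. In a maximal atypical block we give an integer $q$ to the left of all crosses the position $q+m-n$. In other blocks the origin will not matter. The *Kostant module* $K_i$ of $\Lambda$ is the simple object with labels $\vee$ at the positions $i-r+1,\dots,i$. Put
$$p(\lambda)=\binom r2+(\text{sum of the positions of the labels }\vee).$$
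For $m=n=r$ this agrees modulo two with the parity used in [W]. For $m>n$ it is necessary to skip the crosses, as $X^\vee\otimes Ber$ for $Gl(2|1)$ shows.

*Leaves.* Call $i$ a leaf of $\lambda$ if the positions $i,i+1$ carry the labels $\vee,\wedge$. Interchanging these two labels is the *upward move* $\lambda\mapsto\lambda^i$. Deleting the two positions gives a sequence $\lambda\setminus i$ with $r-1$ labels $\vee$. A given simple object of $\Lambda$ is reached from $K_j$ by upward moves, for all $j\ll0$.

Reading $\vee$ and $\wedge$ as opening and closing brackets gives $r$ cups. Let $m(\lambda)$ be the number of total orders on the cups in which each cup precedes all cups that enclose it. Then $m(\lambda)=1$ for Kostant modules. For $r\ge1$ the first cup in such an order belongs to a leaf, so
$$m(\lambda)=\sum_{i\text{ leaf of }\lambda}m(\lambda\setminus i).\tag{1}$$

**Theorem 1** ([BS4, Thm. 1.1], [BS2, Cor. 5.5 and 5.15]).

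*(a) A block of atypicality $r$ is equivalent to the principal block of $Gl(r|r)$, and simple objects with the same sequence of labels $\vee,\wedge$ correspond. The $K_i$ correspond to the powers $Ber^i$.*

*(b) Within a block, $Ext^j(L(\lambda),L(\mu))=0$ unless $j\equiv p(\lambda)+p(\mu)$ modulo two.*

**Theorem 2** ([BS4, Lemma 2.4], [BS2, Thm. 4.11]; compare [W, §10]). *Let $\Lambda$ have atypicality $r\ge1$, and let $i\in\mathbb Z$. There is a block $\Lambda'$ of atypicality $r-1$ with exact biadjoint functors $\theta_i:\Lambda\to\Lambda'$ and $\theta_i^*:\Lambda'\to\Lambda$. Both are direct summands of the tensor product with a fixed representation. For $L=L(\lambda)$ in $\Lambda$ they satisfy:*

*(a) $\theta_iL=L(\lambda\setminus i)$ if $i$ is a leaf of $\lambda$, and $\theta_iL=0$ otherwise.*

*(b) If $i$ is a leaf, then $F=\theta_i^*\theta_iL$ has socle and cosocle $L$. Its heart $F'=\operatorname{rad}F/\operatorname{soc}F$ is semisimple and contains $L(\lambda^i)$. All constituents $L(\mu)$ of $F'$ satisfy $p(\mu)\equiv p(\lambda)+1$. For $r=1$ and $L=K_i$ one has $F'=K_{i-1}\oplus K_{i+1}$.*

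If the two positions are adjacent integers, $\theta_i$ is the translation functor that turns them into $\circ\times$. In general one first moves the intervening labels $\times,\circ$ aside, by translation functors that are equivalences. We keep the notation $F,F'$ throughout.

## 3. The cohomology ring

Let $\mathcal D=D^b(\mathcal T)$ and $Hom^\bullet(M,N)=\bigoplus_jHom_{\mathcal D}(M,N[j])$. This is a graded $R$-module through the tensor product, and the functors $\theta_i,\theta_i^*$ and their adjunctions are $R$-linear. The category $\mathcal K$ is the quotient of $\mathcal D$ by the bounded complexes of projective objects.

Write the elements of the odd part $\mathfrak g_{\bar1}$ of $Lie(G)$ as pairs $x=(a,b)$ of maps $a:k^n\to k^m$ and $b:k^m\to k^n$. For $M\in\mathcal T$ let $C(M)$ be the space of $G_0$-equivariant polynomial maps $f:\mathfrak g_{\bar1}\to M$. It is graded by the polynomial degree and has the differential $(df)(x)=x\cdot f(x)$. This is the cochain complex of $Lie(G)$ relative to its even part.

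**Theorem 3** ([BKN1], [BKN2, Thm. 4.8.1]).

*(a) The cohomology of $C(M)$ is $Hom^\bullet(\mathbf 1,M)$, and it is finitely generated over $R$. One has $R=C(\mathbf 1)=k[c_1,\dots,c_n]$, where $c_i(a,b)=\operatorname{tr}\Lambda^i(ba)$.*

*(b) If $L$ is simple of atypicality $r$, the annihilator of $Hom^\bullet(L,L)$ in $R$ has radical $\mathfrak p_r=(c_{r+1},\dots,c_n)$.*

These results are stated over $\mathbb C$, but everything in them is defined over $\mathbb Q$. The functors $Ext^j(\mathbf 1,-)$ form a universal $\delta$-functor. Hence the action of $R$ on them is the one induced by multiplication on $C(M)$.

*Localizations.* Let $\mathcal D_r$ be obtained from $\mathcal D$ by inverting the homogeneous elements of $R\setminus\mathfrak p_r$. It has the same objects, its graded morphism spaces are the localized modules, and it is triangulated [Ba, Thm. 3.6]. The $R$-linear functors considered here all pass to these localizations. We put $S_r=k[c_1,\dots,c_r]\cong R/\mathfrak p_r$ and $c=c_n$.

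## 4. The functors $\Phi$ and $\Phi'$

Split $k^m=k^{m-n}\oplus k^n$, so that $H\times Gl(n|n)\subset G$. Let $\Delta\cong Gl(n)$ be the diagonal subgroup of $Gl(n)\times Gl(n)\subset Gl(n|n)$. For $n\times n$ matrices $a,b$ let $x(a,b)$ be the corresponding odd element of $\mathfrak{gl}(n|n)$.

Grade each $M\in\mathcal T$ by the weights $w$ of the cocharacter $t\mapsto(E_m,t^{-1}E_n)$. This grading refines the parity. The element $x(1,0)$ has square zero and raises $w$ by one. Its cohomology $DS(M)$ is a graded representation of $H$, with Euler characteristic $sdim(M)$. It vanishes on projective objects.

**Theorem 4.**

*(a) ([Se], [GHSS]). If $L$ is simple and not maximal atypical, then $x(1,0)$ and $x(0,1)$ have zero cohomology on $L$.*

*(b) ([W, §14], [HW1]). In the principal block of $Gl(r|r)$ one has $|sdim\,L(\lambda)|=m(\lambda)$.*

*The category $\mathcal P$.* Let $\mathcal P$ be the homotopy category of $H$-equivariant differential graded $R$-modules that are finitely generated and free as graded $R$-modules. It is a rigid triangulated tensor category.

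After splitting off a contractible summand, an object has differential zero modulo $R_+=(c_1,\dots,c_n)$. Filtering by the degrees of the generators then exhibits it as a finite iterated extension of objects $\rho\otimes R[j]$, with $\rho$ irreducible. It follows that:

- quasi-isomorphisms are invertible in $\mathcal P$;
- a morphism is invertible if it is a quasi-isomorphism modulo $R_+$;
- an object with $R$-free cohomology is isomorphic to its cohomology.

*The two complexes.* Both $\Phi(M)$ and $\Phi'(M)$ consist of the $\Delta$-equivariant polynomial maps $f:\mathfrak{gl}_n\to M$. A map of polynomial degree $j$ with values of weight $w$ has degree $2j+w$ in $\Phi(M)$ and degree $2j-w$ in $\Phi'(M)$. The differentials are
$$(df)(b)=x(1,b)f(b),\qquad (d'f)(a)=x(a,1)f(a).$$
They have degree one. The square of $x(1,b)$ is $b\in Lie(\Delta)$, which annihilates $f(b)$ by equivariance. Hence $d^2=0$, and likewise $d'^2=0$.

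Both complexes are $H$-equivariant modules over $R=k[\mathfrak{gl}_n]^\Delta$. We denote their cohomology by $h(M)$ and $h'(M)$.

**Lemma 1.** *$\Phi$ and $\Phi'$ induce triangulated tensor functors $\mathcal D\to\mathcal P$. The cohomology of $\Phi(M)\otimes_Rk$ is $DS(M)$, and the same holds for $\Phi'$ with $x(0,1)$ in place of $x(1,0)$. In particular $\Phi(M)\cong0$ if and only if $DS(M)=0$.*

*Proof.* Let $\mathcal O$ be the coordinate ring of the nilpotent cone in $\mathfrak{gl}_n$. By Kostant [Ko], $k[\mathfrak{gl}_n]\cong R\otimes\mathcal O$ as an equivariant $R$-module, $\mathcal O^\Delta=k$, and all multiplicities in $\mathcal O$ are finite. Hence $\Phi(M)\in\mathcal P$ and $\Phi(M)\otimes_Rk=(\mathcal O\otimes M)^\Delta$. The functor $\Phi$ is exact, so it extends to $\mathcal D$ by forming total complexes.

The bracket $[x(1,0),x(0,b)]$ is the element $b$ of $Lie(\Delta)$. Therefore $\Delta$ acts trivially on $DS(M)$. Filter $(\mathcal O\otimes M)^\Delta$ by the degree in $\mathcal O$. The filtration is finite, and its $j$-th quotient has cohomology $\mathcal O_j^\Delta\otimes DS(M)$, which vanishes for $j>0$. So evaluation at $b=0$ is a quasi-isomorphism from $\Phi(M)\otimes_Rk$ to $(M,x(1,0))$.

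It follows that the pointwise product $\Phi(M)\otimes_R\Phi(N)\to\Phi(M\otimes N)$ is a quasi-isomorphism modulo $R_+$. Hence it is invertible. The proof for $\Phi'$ is the same. QED

**Lemma 2.** *(a) There is an isomorphism of $H$-equivariant complexes $\sigma:\Phi(M)[c^{-1}]\to\Phi'(M)[c^{-1}]$ that is $R$-linear, natural in $M$ and compatible with tensor products.*

*(b) $\Phi$ is $R$-linear and induces isomorphisms $Hom^\bullet(M,N)[c^{-1}]\cong Hom^\bullet_{\mathcal P}(\Phi M,\Phi N)[c^{-1}]$. The same holds for $\Phi'$.*

*Proof.* (a) For invertible $b$ let $g_b=(E_{m-n},b\,;E_n)\in G_0$. It commutes with $H$ and conjugates $x(1,b)$ to $x(b,1)$. Put $(\sigma f)(b)=g_bf(b)$. Only the degree needs to be checked. Let $f$ have polynomial degree $j$ and weight $w$. Its values are fixed by the center of $\Delta$, so $\sigma f$ has polynomial degree $j+w$. Hence its degree in $\Phi'$ is $2(j+w)-w=2j+w$.

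(b) By rigidity and exactness we may assume $M=\mathbf 1$ and $N\in\mathcal T$. Restriction to the elements $x(1,b)$ is an $R$-linear chain map $C(N)\to\Phi(N)^H$. It induces the same map on cohomology as the functor $\Phi$, since both are morphisms of $\delta$-functors and they agree in degree zero. The case $N=\mathbf 1$ shows that the tensor functor $\Phi$ is $R$-linear.

If $\det(ba)\ne0$, then $k^m=\ker b\oplus\operatorname{im}a$, and $a$ identifies $k^n$ with the second summand. Hence
$$\{x\in\mathfrak g_{\bar1}:c(x)\ne0\}\ \cong\ G_0\times^{H\times\Delta}\{x(1,b):\det b\ne0\}.$$
So restriction identifies $C(N)[c^{-1}]$ with $\Phi(N)^H[c^{-1}]$. QED

## 5. The two lattices

Let $\Lambda$ be a maximal atypical block. Its crosses lie at the integers $\nu_s-s+1$, for $1\le s\le m-n$, where $\nu$ is a dominant weight of $H$. Let $\rho=\rho_\Lambda$ be the irreducible representation with highest weight $\nu$. Every irreducible representation of $H$ belongs to exactly one such block.

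**Lemma 3.** *For $i\ll0$ one has $\Phi(K_i)\cong\rho\otimes R[-ni]$ and $\Phi'(K_i)\cong\rho\otimes R[ni]$.*

*Proof.* For $i\ll0$ the highest weight of $K_i$ is $(\nu,i,\dots,i;-i,\dots,-i)$. Hence $K_i=Ber^i\otimes Schur_{\nu-(i,\dots,i)}(X)$ by [W, Lemma 2]. By Lemma 1 both functors send $X$ to $k^{m-n}\otimes R$. The Berezin has weight $w=n$, so it goes to $\det\otimes R[-n]$ under $\Phi$ and to $\det\otimes R[n]$ under $\Phi'$. Both are tensor functors, and the claim follows. QED

**Lemma 4.** *For $L=L(\lambda)$ in $\Lambda$, the modules $h(L)$ and $h'(L)$ are $R$-free and $\rho$-isotypic, and they lie in degrees congruent to $p(\lambda)$ modulo two. For each leaf of $\lambda$ there is an exact sequence*
$$0\to h(L)[-1]\to h(F')\to h(L)[1]\to0.\tag{2}$$
*There is a similar sequence for $h'$, and $\sigma$ identifies the two after inverting $c$.*

*Proof.* By Lemma 3 the first assertion holds for $K_j$ with $j\ll0$. Suppose it holds for $L$, and let $i$ be a leaf.

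The object $F$ is a summand of a tensor product with $\theta_iL$, which is not maximal atypical. So $\Phi(F)\cong0$ by Theorem 4(a), and $h(\operatorname{rad}F)\cong h(L)[-1]$. The map $h(L)\to h(\operatorname{rad}F)$ vanishes by parity, and this gives (2). Hence $h(F')$ is free and $\rho$-isotypic, of parity $p(\lambda)+1$. The same then holds for its summand $h(L(\lambda^i))$.

Upward moves reach every simple object. The argument applies equally to $h'$, and compatibility with $\sigma$ follows from naturality. QED

Whenever $h(M)$ and $h'(M)$ are free, we use $\sigma$ to regard both as lattices in $h(M)[c^{-1}]$. For a finite sum $M$ of shifts of simple objects of $\Lambda$ put
$$A(M)=Hom_H(\rho,h(M)),\qquad A'(M)=Hom_H(\rho,h'(M)).$$
We write $A(\lambda)$ and $A'(\lambda)$ if $M=L(\lambda)$. For two such sums put
$$\Psi(M,N)=Hom_R(A(M),A(N))\cap Hom_R(A'(M),A'(N)),$$
the intersection being taken after inverting $c$. Since $\sigma$ is natural, $\Phi$ induces a map $Hom^\bullet(M,N)\to\Psi(M,N)$.

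**Main Theorem.**

1. *Let $\mathcal N\subset\mathcal K$ consist of the objects with $DS(M)=0$. Then $\Phi$ induces an equivalence of triangulated tensor categories $\mathcal K/\mathcal N\simeq\mathcal P$. A maximal atypical simple object $L(\lambda)$ maps to $\rho_\Lambda\otimes A(\lambda)$, where $A(\lambda)$ is free of rank $m(\lambda)$ and lies in degrees congruent to $p(\lambda)$. All other simple objects map to zero.*

2. *In a block of atypicality $r$, the module $Ext^\bullet(L(\lambda),L(\mu))$ is annihilated by $c_{r+1},\dots,c_n$. It is free of rank $m(\lambda)m(\mu)$ over $k[c_1,\dots,c_r]$.*

3. *In a maximal atypical block, the map $Ext^\bullet(L(\lambda),L(\mu))\to\Psi(L(\lambda),L(\mu))$ is an isomorphism.*

The proof occupies sections 6 to 9.

*Remark 1.* The main theorem of [W] is the generic fibre of part 1. By Lemma 2(b) the objects of $\mathcal N$ vanish once $c$ is inverted, so $\mathcal B$ is a localization of $\mathcal P$. Inverting all nonzero homogeneous elements turns $R$ into the graded field $K[c_1^{\pm1}]$. Here $K$ is the field of fractions of degree zero, whose transcendence degree is $n-1$ (rather than $n$, as stated in [W]). Thus $\mathcal B\simeq sRep_K(H)$, and $L(\lambda)$ becomes $m(\lambda)\cdot\rho_\Lambda[p(\lambda)]$.

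*Remark 2.* The special fibre $\rho_\Lambda\otimes A(\lambda)\otimes_Rk$ is $DS(L(\lambda))$, which is known, see [HW1], [GHSS]. The dimensions of the individual $Ext$ groups are known from [BS2]. The new assertions are the equivalence in part 1 and the module structure in parts 2 and 3. For a different quotient of $\mathcal K$ through which $DS$ factors, see [HW4].

## 6. Freeness

**Proposition 1.** *Let $L$ and $L''$ be simple objects of a block of atypicality $r$.*

*(a) $Hom^\bullet(L'',L)$ is a free $S_r$-module of finite rank. For a Kostant module, $Hom^\bullet(K_j,K_j)=R/\mathfrak p_r$.*

*(b) For $r\geq1$ and all $i$, the map $\theta_i:Hom^\bullet(L'',L)\to Hom^\bullet(\theta_iL'',\theta_iL)$ is surjective.*

*Proof.* We use induction on $r$. For $r=0$ the block is semisimple, so let $r\ge1$.

*Kostant modules.* The submodule $R\cdot id$ of $Hom^\bullet(K_j,K_j)$ surjects onto $R/\mathfrak p_r$ by Theorem 3(b). By Theorem 1(a), $Hom^\bullet(K_j,K_j)$ has the Hilbert series of the cohomology ring of $Gl(r|r)$. This is also the Hilbert series of $R/\mathfrak p_r$. So the three modules coincide.

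*One move.* Fix $L''=L(\mu)$ and put $e(M)=Hom^\bullet(L'',M)$. Let $i$ be a leaf of $L=L(\lambda)$, and assume that $e(L)$ is free of finite rank over $S_r$. Put $d=p(\lambda)+p(\mu)$. By Theorem 1(b), $e(L)$ lies in degrees $\equiv d$ and $e(F')$ lies in degrees $\equiv d+1$.

By adjunction $e(F)=Hom^\bullet(\theta_iL'',\theta_iL)$. This vanishes unless $i$ is also a leaf of $\mu$. Deleting a common leaf does not change the parity of $d$, so $e(F)$ lies in degrees $\equiv d$.

By induction $e(F)$ is free of finite rank over $S_{r-1}$. As an $S_r$-module it is therefore torsion and, if nonzero, has depth at least $r-1$. So its projective dimension is at most one. Since $e(L)$ is torsion free, the map $e(F)\to e(L)$ induced by the projection to the cosocle is zero. For $j\equiv d$ the long exact sequence of $\operatorname{rad}F\subset F$ now gives
$$e^j(\operatorname{rad}F)\cong e^j(F),\qquad e^{j-1}(\operatorname{rad}F)\cong e^{j-2}(L).$$
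Insert this into the long exact sequence of $\operatorname{soc}F\subset\operatorname{rad}F$. We obtain exact sequences
$$0\to e^{j-2}(L)\to e^{j-1}(F')\to e^j(L)\to e^j(F)\to0\qquad(j\equiv d).\tag{3}$$
The kernel of $e(L)\to e(F)$ is a graded projective $S_r$-module, hence free. So $e(F')$ is free of finite rank, and so is its summand $e(L(\lambda^i))$.

*Conclusion.* The functor $\theta_i^*$ is also left adjoint to $\theta_i$. So the same argument, with $F/\operatorname{soc}F$ in place of $\operatorname{rad}F$, shows that upward moves in the first variable preserve freeness. Starting from $Hom^\bullet(K_j,K_j)$ with $j\ll0$ and moving first one variable and then the other, we obtain (a).

Consequently (3) holds for all $L''$ and all $L$ with the leaf $i$. Up to a scalar, the inclusion of the socle is the unit $L\to\theta_i^*\theta_iL$. So the last map in (3) is $\theta_i$. This proves (b) when $\theta_iL\ne0$, and otherwise there is nothing to prove. QED

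## 7. Multiplicities

The next lemma carries the argument of [W] over to every degree of atypicality.

**Lemma 5.** *Let $K$ be a Kostant module in a block of atypicality $r$. In $\mathcal D_r$, each simple object $L(\lambda)$ of the block is isomorphic to a direct sum of $m(\lambda)$ shifts of $K$.*

*Proof.* We may assume $r\ge1$. By Proposition 1 the graded endomorphism ring of $K_j$ in $\mathcal D_r$ is a graded field. Hence every retract of a finite sum of shifts of $K_j$ is again such a sum.

Let $i$ be a leaf of a simple object $L$. By Theorem 3(b) a power of $c_r$ annihilates the identity of $\theta_iL$. So $\theta_iL$ and $F$ vanish in $\mathcal D_r$, and there is a distinguished triangle
$$L[-1]\to F'\to L[1]\to L.$$
Its last arrow has odd degree and is zero by Theorem 1(b). Thus $F'\cong L[-1]\oplus L[1]$. By induction on upward moves, $L(\lambda)$ is a sum of shifts of $K_j$ for $j\ll0$.

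The number of summands is the rank of $Hom^\bullet(K_j,L(\lambda))$ over $S_r$. This rank is determined by the Hilbert series, so by Theorem 1(a) it can be computed for $Gl(r|r)$. There it equals the rank of $A(\lambda)$, by Lemma 2(b). By Lemmas 1 and 4 that rank is $|sdim\,L(\lambda)|$, which is $m(\lambda)$ by Theorem 4(b).

In particular all Kostant modules of the block become shifts of one another, so $K_j$ may be replaced by $K$. QED

*Proof of part 2 of the main theorem.* Let $E=Hom^\bullet(L(\lambda),L(\mu))$. The elements $c_{r+1},\dots,c_n$ act nilpotently on $E$. So its localization at $\mathfrak p_r$ is obtained by inverting the nonzero homogeneous elements of $S_r$. By Proposition 1, $E$ is free over $S_r$ and embeds into this localization. By Lemma 5 the localization is annihilated by $\mathfrak p_r$ and has rank $m(\lambda)m(\mu)$. QED

For $r=n$, Lemmas 2(b) and 5 also show that $A(\lambda)$ has rank $m(\lambda)$. With Lemma 4 and Theorem 4(a), this proves the assertions on simple objects in part 1.

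## 8. The divisor $c_n=0$

Fix a maximal atypical block, and put $\mathfrak p=\mathfrak p_{n-1}=(c)$. A subscript $\mathfrak p$ denotes homogeneous localization. In $\mathcal D_{n-1}$ the Kostant modules are no longer shifts of one another, but they still suffice to decompose all simple objects.

**Lemma 6.** *In $\mathcal D_{n-1}$ one has $L(\lambda)\cong\bigoplus_iP_i$, where $i$ runs over the leaves of $\lambda$ and $P_i$ is a sum of $m(\lambda\setminus i)$ shifts of $K_i$.*

*Proof.* We work in $\mathcal D_{n-1}$ and put $L=L(\lambda)$. The object $\theta_iK_i$ is a Kostant module of atypicality $n-1$, and $\theta_iK_j=0$ for $j\ne i$. By Lemma 5 there are sums $P_i$ as in the statement with $\theta_iP_i\cong\theta_iL$. By Proposition 1(b), such an isomorphism and its inverse lift to morphisms $P_i\to L$ and $L\to P_i$. Put $P=\bigoplus_i P_i$. We obtain $u:P\to L$ and $v:L\to P$ with $\theta_i(vu)=id$ for every leaf $i$.

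Let $E$ be the graded endomorphism ring of $P$, a finite $R_{\mathfrak p}$-algebra. Let $J\subset E$ be the common kernel of the $\theta_i$. On $Hom^\bullet(K_i,K_i)_{\mathfrak p}=R_{\mathfrak p}$, the map $\theta_i$ is reduction modulo $c$, by Proposition 1(a). So $J$ is the ideal of all block matrices whose diagonal blocks are divisible by $c$.

Let $s$ be the number of leaves. A block of a product of $s$ elements of $J$ is a sum over sequences of $s+1$ leaves, and each such sequence repeats a leaf. The corresponding term therefore contains a diagonal block of an element of $J$ as a factor. Hence $J^s\subset cE$. Since $vu\in1+J$, Nakayama's lemma shows that $vu$ is invertible.

It remains to show that the idempotent $\varepsilon=1-u(vu)^{-1}v$ of $L$ is zero. In $\mathcal D_n$, both $P$ and $L$ are sums of $m(\lambda)$ shifts of one Kostant module, by (1) and Lemma 5. So $\varepsilon$ vanishes in $\mathcal D_n$. Since $Hom^\bullet(L,L)$ is torsion free, $\varepsilon=0$. QED

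Choose a homogeneous generator $w_i$ of the rank one module $A(K_i)$.

**Lemma 7.** *$A'(K_i)=R\,c^{-i}w_i$ for all $i$.*

*Proof.* Two graded lattices of rank one that agree after inverting the prime element $c$ differ by a power of $c$. So for a sum $M$ of shifts of simple objects we can define an integer $t(M)$ by
$$\det A'(M)=c^{-t(M)}\det A(M).$$
It is additive, is unchanged by shifts, and depends only on the isomorphism class of $M$ in $\mathcal D_{n-1}$. Comparing degrees in Lemma 3 gives $t(K_i)=i$ for $i\ll0$.

Apply (2) to $L=K_i$. It shows that $A(F')$ has rank two and that $t(F')=2t(K_i)$. For $n=1$ we have $F'=K_{i-1}\oplus K_{i+1}$. For $n\ge2$, the weight $\lambda^i$ obtained from $K_i$ has exactly the two leaves $i-1$ and $i+1$, and deleting either leaves a Kostant weight. So $m(\lambda^i)=2$, and $F'=L(\lambda^i)$ by comparison of ranks. By Lemma 6, $F'$ is then the sum of a shift of $K_{i-1}$ and a shift of $K_{i+1}$ in $\mathcal D_{n-1}$.

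In both cases $t(K_{i-1})+t(K_{i+1})=2t(K_i)$. Hence $t(K_i)=i$ for all $i$. QED

**Lemma 8.** *Part 3 of the main theorem holds for Kostant modules. For $i\le j$ there is a morphism $K_i\to K_j[n(j-i)]$ that $\Phi$ makes invertible.*

*Proof.* Let $i\le j$. By Lemma 7, $\Psi(K_i,K_j)$ is generated by the map $w_i\mapsto w_j$, and $\Psi(K_j,K_i)$ is generated by $w_j\mapsto c^{j-i}w_i$. The degrees of these two generators add up to $2n(j-i)$.

By Proposition 1 and Lemma 2(b), both $Hom^\bullet(K_i,K_j)$ and $Hom^\bullet(K_j,K_i)$ embed into the corresponding module $\Psi$. Both contain a nonzero element of degree $n(j-i)$. By Theorem 1(a) it suffices to see this for $Gl(n|n)$. There the complexes $C(Ber^{\pm(j-i)})$ have zero differential and contain $\det(a)^{j-i}$ and $\det(b)^{j-i}$ respectively.

So each of the two generators has degree at most $n(j-i)$. Both must then have exactly this degree, and both lie in the image. QED

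*Proof of part 3 of the main theorem.* Let $E=Hom^\bullet(L(\lambda),L(\mu))$ and $\Psi=\Psi(L(\lambda),L(\mu))$. By Proposition 1 and Lemma 2(b) we have $E\subset\Psi\subset E[c^{-1}]$. The localized module $\Psi_{\mathfrak p}$ is additive and functorial for morphisms of $\mathcal D_{n-1}$. So Lemmas 6 and 8 give $E_{\mathfrak p}=\Psi_{\mathfrak p}$. Since $E$ is free and $R$ is factorial, $E[c^{-1}]\cap E_{\mathfrak p}=E$. Hence $\Psi=E$. QED

**Corollary 1.** *Let $L,L'$ be maximal atypical simple objects, and let $N$ be a direct summand of $L^\vee\otimes L'$. Then $h(N)$ and $h'(N)$ are free, they are concentrated in one parity, and*
$$Hom^\bullet(\mathbf 1,N)=h(N)^H\cap h'(N)^H.$$

*Proof.* For $N=L^\vee\otimes L'$, use Lemmas 1 and 4 and part 3. If the blocks of $L$ and $L'$ differ, both sides of the formula vanish. The comparison map is natural, so the assertions pass to direct summands. QED

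*Example.* For $Gl(2|2)$ the simple object $L=\mathfrak{psl}(2|2)$ has the leaves $-1$ and $1$. By Lemmas 6 and 7, the inclusion $\Psi(L,L)\subset End_R(A(L))$ has determinant $c^2$, of degree $8$. So the four generators of $Ext^\bullet(L,L)$ have even degrees with sum $8$, and only one has degree zero. Their degrees are therefore $0,2,2,4$.

## 9. The quotient category

It remains to prove the equivalence in part 1. By Lemma 1, $\mathcal K/\mathcal N$ is the Verdier quotient $\overline{\mathcal D}$ of $\mathcal D$ by the kernel of $\Phi$.

**Lemma 9.** *Fix a maximal atypical block $\Lambda$ and an object $N\in\mathcal D$. For $j\ll0$ the map $Hom^\bullet(K_j,N)\to Hom^\bullet_{\mathcal P}(\Phi K_j,\Phi N)$ is bijective.*

*Proof.* By the five lemma we may assume that $N$ is simple. If $N$ is not in $\Lambda$, both sides vanish, because $h(N)$ does not contain $\rho_\Lambda$.

Let $N$ be in $\Lambda$. Evaluation at $w_j$ identifies the right side with $A(N)$. By part 3 and Lemma 7, it identifies the left side with $A(N)\cap c^jA'(N)$. For $j\ll0$ this intersection is all of $A(N)$. QED

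*Proof of part 1 of the main theorem.* Let $\mathcal C$ be the class of objects $M$ for which
$$Hom^\bullet_{\overline{\mathcal D}}(M,N)\to Hom^\bullet_{\mathcal P}(\Phi M,\Phi N)$$
is bijective for all $N$. It is a thick subcategory of $\overline{\mathcal D}$.

We first show $K_i\in\mathcal C$. By Lemma 8 the morphisms $K_j[n(j-i)]\to K_i$, for $j\le i$, are invertible in $\overline{\mathcal D}$. So surjectivity follows from Lemma 9.

For injectivity, write a morphism $K_i\to N$ of $\overline{\mathcal D}$ as $s^{-1}f$. Here $f:K_i\to N'$ and $s:N\to N'$ are morphisms of $\mathcal D$, and $\Phi(s)$ is invertible. Suppose $\Phi(f)=0$. By Lemma 9 the composite $K_j[n(j-i)]\to K_i\to N'$ vanishes for $j\ll0$. Hence $f=0$ in $\overline{\mathcal D}$.

The objects $F$ vanish in $\overline{\mathcal D}$. So $L\in\mathcal C$ implies $F'\in\mathcal C$, and hence $L(\lambda^i)\in\mathcal C$. Thus $\mathcal C$ contains all maximal atypical simple objects. The other simple objects vanish in $\overline{\mathcal D}$, so $\mathcal C=\overline{\mathcal D}$ and $\Phi$ is fully faithful.

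Its image is a triangulated subcategory that contains every $\rho\otimes R[j]$, by Lemma 3. Therefore it is all of $\mathcal P$. QED

## 10. Tannaka groups

In this section $L$ and $L'$ are maximal atypical simple objects. By Corollary 1 and Lemma 1, a direct summand $N$ of $L^\vee\otimes L'$ satisfies
$$\operatorname{rank}h(N)=\operatorname{rank}h'(N)=|sdim(N)|.\tag{4}$$
The same holds for summands of tensor powers of $N$, since their cohomology is again free and concentrated in one parity.

**Proposition 2.** *Let $N$ be an indecomposable summand of $L^\vee\otimes L'$ with $sdim(N)\ne0$. If $H$ acts trivially on $h(N)$ and $h(N)=h'(N)$, then $N\cong\mathbf 1$.*

*Proof.* Corollary 1 gives $Hom^\bullet(\mathbf 1,N)=h(N)$. The dual $N^\vee$ is a summand of $L'^\vee\otimes L$, and its two lattices are the duals of those of $N$. So also
$$Hom^\bullet(N,\mathbf 1)=Hom_R(h(N),R).$$
There are no extensions of negative degree. Hence the nonzero free module $h(N)$ and its dual both lie in degrees $\ge0$. This forces $h(N)$ to have a basis in degree zero.

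A basis vector and the corresponding dual basis vector come from morphisms $f:\mathbf 1\to N$ and $g:N\to\mathbf 1$ in $\mathcal T$. They satisfy $\Phi(gf)=1$, so $gf=1$. Thus $\mathbf 1$ is a direct summand of $N$. QED

**Theorem 5.** *Let $N$ be an indecomposable summand of $L^\vee\otimes L'$ with $sdim(N)\ne0$.*

*(a) If $m=n$ and $sdim(N)=\pm1$, then $N$ is a power of the Berezin.*

*(b) Let $m\ge n$. If the tensor powers of $N$ contain only finitely many isomorphism classes of indecomposable summands of nonzero superdimension, then $N\cong\mathbf 1$.*

*Proof.* (a) By (4) the two lattices have rank one, so $h'(N)=c^{-t}h(N)$ for some integer $t$. For the Berezin one has $h'(Ber)=c^{-1}h(Ber)$. So Proposition 2 applies to the summand $N\otimes Ber^{-t}$ of $L^\vee\otimes(L'\otimes Ber^{-t})$.

(b) By (4), summands of superdimension zero contribute nothing to $h(N^{\otimes s})=h(N)^{\otimes s}$, and likewise for $h'$. So only finitely many weights of $H$ occur in these modules. Since $H$ is connected and reductive, it acts trivially on $h(N)$.

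For the same reason there is an integer $t$, independent of $s$, with
$$c^t\,h(N)^{\otimes s}\subset h'(N)^{\otimes s},\qquad c^t\,h'(N)^{\otimes s}\subset h(N)^{\otimes s}.$$
Suppose some $y\in h(N)$ is not in $h'(N)$. Then one of its coordinates in a basis of $h'(N)$ has a pole along $c=0$. So $y^{\otimes s}$ has a coordinate with a pole of order at least $s$, which is impossible for $s>t$. Hence $h(N)\subset h'(N)$, and equality follows by symmetry. Now apply Proposition 2. QED

*The groups of Heidersdorf and Weissauer.* For maximal atypical $\lambda$, let $X_\lambda$ be the parity shift of $L(\lambda)$ with positive superdimension. Let $\mathcal T^+$ consist of the retracts of direct sums of tensor products of the $X_\lambda$.

Modulo negligible morphisms, $\mathcal T^+$ is the representation category of a pro-reductive group $H_{m|n}$ ([HW2], [HW3]). Its irreducible representations correspond to the indecomposable objects of $\mathcal T^+$ of nonzero superdimension. Let $V_\lambda$ correspond to $X_\lambda$, and let $H_\lambda\subset Gl(V_\lambda)$ be the image of $H_{m|n}$.

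**Corollary 2.** *For all $m\ge n$ and all maximal atypical $\lambda$, the identity component $H_\lambda^0$ acts irreducibly on $V_\lambda$.*

*Proof.* The commutant $End(V_\lambda)^{H_\lambda^0}$ is a representation of the finite group $\pi_0(H_\lambda)$. Each of its irreducible summands corresponds to an indecomposable summand of $X_\lambda^\vee\otimes X_\lambda=L(\lambda)^\vee\otimes L(\lambda)$. Such a summand satisfies the hypothesis of Theorem 5(b), so it is trivial. Hence the commutant equals $End(V_\lambda)^{H_\lambda}=k$. Since $H_\lambda^0$ is reductive, the claim follows. QED

Now let $m=n$. Two weights are *equivalent* if their simple objects agree up to duality and a power of the Berezin. A weight is *self-dual* if $\dim L(\lambda)>1$ and $L(\lambda)^\vee\cong Ber^s\otimes L(\lambda)$ for some $s$. In that case $V_\lambda$ carries a symmetric or alternating form that is invariant up to a character. Define $G_\lambda$ to be $SO(V_\lambda)$ or $Sp(V_\lambda)$ accordingly, and put $G_\lambda=Sl(V_\lambda)$ for all other weights. Let $B\in\mathcal T^+$ be the parity shift of $Ber$ with superdimension one.

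**Theorem 6** ([HW2, §1.3, Thms. 1.5 and 1.8], [HW3]).

*(a) Let $m=n$. The derived group of $H_\lambda^0$ is $G_\lambda$, unless $\lambda$ is an exceptional self-dual weight. For an exceptional weight, $V_\lambda$ is reducible on a subgroup of index two of $H_\lambda$.*

*(b) Conjecture 1.4 of [HW2] holds if and only if there are no exceptional weights, and also if and only if every invertible object of $Rep(H_{n|n})$ is a power of $B$. In that case the kernel of the character $B$ is the product of the groups $G_\lambda$ over all equivalence classes.*

*(c) For $m\ge n$ one has $H_{m|n}\cong Gl(m-n)\times H_{n|n}$.*

A subgroup of index two contains the identity component. So Corollary 2 excludes the exceptional weights, and we obtain

**Corollary 3.** *Conjecture 1.4 of [HW2] is true for all $n$. Every indecomposable object of superdimension one in $\mathcal T^+$ for $Gl(n|n)$ is a power of $B$, and there is an exact sequence*
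$$1\to\prod_{\lambda/\sim}G_\lambda\to H_{n|n}\to\mathbb G_m\to1.$$
*For all $m\ge n$ the group $H_{m|n}\cong Gl(m-n)\times H_{n|n}$ is connected.*
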